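# A short proof of the Boulatov–Kazakov formula for the analytically continued Ising two-matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits, Hayford and Lee computed the large-$n$ free energy of the quartic two-matrix integral, continued analytically to negative coupling, in the whole subcritical region. Their proof is a steepest descent analysis of a $4\times4$ Riemann–Hilbert problem. We give a short proof based on the contraction principle and elementary complex analysis. It also gives the formula for every coupling off the negative axis.

## 1. Introduction

### The theorem

Fix $0<\tau<1$ and $H\in\mathbb R$. All constants may depend on them. Put $q=e^H$ and

$$S(x,y)=\frac{x^2+y^2}{2}-\tau xy+\frac t4\,(qx^4+q^{-1}y^4),\qquad Z_n(t)=\iint e^{-n\operatorname{tr}S(X,Y)}\,dX\,dY,$$

where $X,Y$ are $n\times n$ Hermitian matrices and $t\ge0$. For real $N>0$ and a polynomial $f$, let

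$$\langle f\rangle=\iint_{\mathbb R^2}f\,e^{-NS}\,dx\,dy,\qquad \Gamma_n(t,N)=\big(\langle x^jy^k\rangle\big)_{0\le j,k<n}.$$

We quote one fact from random matrix theory, the classical reduction to eigenvalues [IZ, M]. In determinant form it says

$$\frac{Z_n(t)}{Z_n(0)}=\frac{\det\Gamma_n(t,n)}{\det\Gamma_n(0,n)}.\tag{1}$$

Rescaling the variables gives

$$\langle x^jy^k\rangle=t^{-\frac{j+k+2}4}\iint_{\mathbb R^2}x^jy^k\exp\Big(-N\Big[\frac{x^2+y^2-2\tau xy}{2t^{1/2}}+\frac{qx^4+q^{-1}y^4}4\Big]\Big)dx\,dy.\tag{2}$$

This continues the moments, and hence $Z_n$, to the Riemann surface of $\log t$. At $\arg t=\pi$ it is the continuation used in [DHL1].

Let $\alpha=\cosh^2(H/2)$ and $\beta=\sinh^2(H/2)=\alpha-1$, and define

$$\begin{aligned}g(u)&=\frac{u}{(1+u)^2}-\frac{2(\cosh H-1)u^2}{(1-u^2)^2}-\tau^2\Big(u-\frac{u^3}3\Big)\\&=\frac{\alpha u}{(1+u)^2}-\frac{\beta u}{(1-u)^2}-\tau^2\Big(u-\frac{u^3}3\Big).\end{aligned}$$

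Let $\sigma(t)$ be the solution of $g(\sigma)=-3t$ that is analytic near $0$ with $\sigma(0)=0$. Let $t_{\rm cr}<0$ be its first singularity on the negative axis. These are the $\sigma$ and $t_{\rm cr}$ of [DHL1]. Lemma 1 shows that $\sigma$ is holomorphic on

$$\Omega=\mathbb C\setminus(-\infty,t_{\rm cr}].$$

Since $\sigma(t)/t$ has no zeros, there is a holomorphic function

$$\ell(t)=\log\frac{(1-\tau^2)\sigma(t)}{-3t}\quad\text{on }\Omega,\qquad \ell(0)=0.$$

**Theorem.** *Let $t\in\Omega\setminus\{0\}$ and $|\arg t|\le\pi$. In particular, $t$ may be any point of $(t_{\rm cr},0)$. Then $Z_n(t)\ne0$ for large $n$, and*

$$\lim_{n\to\infty}\frac1{n^2}\log\frac{Z_n(t)}{Z_n(0)}=F(t):=\frac34+\frac12\log\frac{(1-\tau^2)\sigma(t)}{-3t}-\int_0^{\sigma(t)}\Big(\lambda(u)-\frac{\lambda(u)^2}2\Big)\frac{du}u,$$

*where $\lambda(u)=-g(u)/(3t)$. The convergence is locally uniform.*

The logarithm on the left is continued from $|t|$ to $t$ along the circular arc. The integral runs along the image of $[0,t]$ under $\sigma$. We will obtain $F$ in the form

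$$F(t)=\int_0^1(1-\lambda)\,\ell(\lambda t)\,d\lambda.\tag{3}$$

To see that the two forms agree, put $u=\sigma(\lambda t)$, so that $\lambda=\lambda(u)$. Then integrate (3) by parts, using $d\ell(\lambda t)=du/u-d\lambda/\lambda$ and $\int_0^1(1-\lambda/2)\,d\lambda=3/4$.

### Previous results

Kazakov [K] and Boulatov and Kazakov [BK] found the formula, building on Mehta [M]. They assumed that the recurrence coefficients of the associated biorthogonal polynomials have a smooth large-$n$ limit. For the formal generating function of planar maps there are combinatorial proofs, beginning with Bousquet-Mélou and Schaeffer [BS]; see also [AMT]. For positive coupling, Guionnet [G] obtained the limit in variational form. Guionnet and Maurel-Segala [GM] identified it with the planar series at small coupling.

These results do not control $Z_n(t)$ for $t<0$, where the integral oscillates and could vanish. The theorem for $t_{\rm cr}<t<0$ is the main result of Duits, Hayford and Lee [DHL1], and theirs is the only earlier proof I know. It uses a four-sheeted spectral curve, lens inequalities, Pearcey integrals, global and Airy parametrices, and an isomonodromic tau function. Their sequel [DHL2] treats the multicritical point by the same method. For one-matrix models with complex coupling, see [BT, BGM, GKL].

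### What is new

We prove the full theorem of [DHL1] without any of that machinery. To my knowledge, the extension to all nonreal $t$ is also new. The proof has three steps.

1. For $|\arg t|<\pi$, we construct a slowly varying solution of the infinite system of string equations by contraction (§§2–3).
2. We show that it gives the true recurrence coefficients. The two sets of moments differ by $O(e^{-\gamma/|t|})$ in a half-disc, so they coincide (§4).
3. We reach the negative axis by comparison with a truncated system and Hadamard's three circles theorem (§5).

Several ingredients are borrowed. The string equations are those of [M, K, BK], and their commutator form is due to Douglas [D]. Fixed point methods for positive solutions of the one-matrix string equation go back to Lew and Quarles [LQ]. Bleher and Its [BI] also start from an approximate solution of that equation, which they justify by Riemann–Hilbert analysis. Step 2 combines uniqueness for Schwinger–Dyson equations, in the spirit of [GM], with the principle behind Watson's uniqueness theorem [W]. The inversion in Lemma 1 resembles an argument of Biane [B].

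## 2. The planar solution

Put

$$\chi(u)=\frac{1+u}{1-u},\qquad U=\big\{|u|<1:\ \tau^2|1+u|^4+\beta|\chi(u)|^4<\alpha\big\}.$$

Note that $0\in U$, because $\tau^2+\beta<\alpha$.

**Lemma 1.** *The function $\sigma$ extends to a holomorphic map $\Omega\to U$. For large $|t|$, the function $1+\sigma(t)$ is a convergent power series in $t^{-1/2}$ with zero constant term and nonzero linear term.*

*Proof.* Differentiation gives

$$g'(u)=\frac{1-u}{(1+u)^3}\big[\alpha-\tau^2(1+u)^4-\beta\chi(u)^4\big],\tag{4}$$

so $g'\neq0$ on $U$.

The bracket in (4) decreases on $(-1,1)$. Hence $U\cap\mathbb R$ is an interval $I=(-1,u_c)$ with $0<u_c\le1$. If $u_c<1$, the bracket vanishes at $u_c$. If $u_c=1$, then $\beta=0$. In both cases $g$ is regular at $u_c$ and $g'(u_c)=0$. Since $g$ increases on $I$ from $-\infty$ to $g(u_c)$, we get $t_{\rm cr}=-g(u_c)/3$.

Let $u=\xi+i\eta\ne\pm1$ lie in the closed upper half of the unit disc. Then

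$$\operatorname{Im}\frac u{(1\pm u)^2}=\frac{\eta(1-|u|^2)}{|1\pm u|^4},\qquad \operatorname{Im}\Big(u-\frac{u^3}3\Big)=\eta\Big(1-\xi^2+\frac{\eta^2}3\Big)\ge\eta(1-|u|^2).$$

Therefore

$$\operatorname{Im}g(u)\le\frac{\eta(1-|u|^2)}{|1+u|^4}\big[\alpha-\tau^2|1+u|^4-\beta|\chi(u)|^4\big].\tag{5}$$

Let $\mathbb H$ be the open upper half-plane. Since $g'>0$ on $I$, the points just above $I$ lie in one component $V$ of $g^{-1}(\mathbb H)$. The values $g(\pm1)$ are real or infinite, so by (5) the set $V$ misses the boundary of the half-disc. Thus $V$ lies inside the half-disc, and (5) gives $V\subset U$.

The map $g:V\to\mathbb H$ is proper because $g$ is rational, and it has no critical points. So it is a covering, hence a bijection. By reflection, $g$ maps the open set formed by $V$, $I$ and the mirror image of $V$ bijectively onto $\mathbb C\setminus[g(u_c),\infty)$. Its inverse, evaluated at $-3t$, is the required extension.

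Finally, $g$ has a double pole at $-1$, so $(-g)^{-1/2}$ is a local coordinate there. Inverting it gives a series of the stated kind. This series equals $1+\sigma(t)$ for large positive $t$, and hence for all large $t\in\Omega$. ∎

It follows that on each closed sector $|\arg t|\le\theta<\pi$,

$$|\sigma(t)|\le C\min(1,|t|),\qquad \frac1{|1+\sigma(t)|}\le C(1+|t|)^{1/2},\qquad \Big|\frac{\sigma'(t)}{1+\sigma(t)}\Big|\le C.\tag{6}$$

Moreover, $\sigma$ maps the sector into a compact subset of $U\cup\{-1\}$.

The next lemma will make the linearized string equations invertible.

**Lemma 2.** *Let $u\in U\cup\{-1\}$ and $-\frac13\le c\le1$. Put $X=(1+u)(1+cu)$ and $Y=\chi(u)\chi(cu)$. Then $\tau^2X^2+\beta Y^2\ne\alpha$.*

*Proof.* The case $u=-1$ is clear. By conjugation, assume $u=\xi+i\eta\in U$ with $\eta\ge0$. We have

$$|\chi(cu)|^2=\frac{1+\omega}{1-\omega},\qquad\omega=\frac{2c\xi}{1+c^2|u|^2}.$$

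So $|\chi(cu)|$ is nondecreasing in $c\in[-1,1]$ if $\xi\ge0$, and decreasing if $\xi<0$. Also

$$\operatorname{Re}X=(1+\xi)(1+c\xi)-c\eta^2,\qquad\operatorname{Im}X=\eta(1+c+2c\xi).$$

*Case 1: $\xi\ge0$.* Then $|X|\le|1+u|^2$ and $|Y|\le|\chi(u)|^2$. The definition of $U$ gives $|\tau^2X^2+\beta Y^2|<\alpha$.

*Case 2: $\xi<0$ and $c\eta\ge0$.* Then $|Y|\le|\chi(u)\chi(-u)|=1$. Also $\operatorname{Re}X$ is a difference of two numbers in $[0,1]$, so $\operatorname{Re}(X^2)\le1$. Hence $\operatorname{Re}(\tau^2X^2+\beta Y^2)\le\tau^2+\beta<\alpha$.

*Case 3: $\xi<0$, $c<0$ and $\eta>0$.* Then $X$ lies in the open first quadrant. So does $Y=\chi(u)/\chi(|c|u)$, because $\arg\chi(ru)=\arctan\frac{2r\eta}{1-r^2|u|^2}$ increases with $r\in[0,1]$. Hence $\operatorname{Im}(\tau^2X^2+\beta Y^2)>0$. ∎

## 3. Slowly varying solutions of the string equations

Given a sequence $(\sigma_k)_{k\in\mathbb Z}$ in $U$, consider the following equations for unknowns $A_k,B_k,s_k$:

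$$\begin{gathered}A_k+\frac q3\sum_{|j-k|\le1}s_jB_j=1,\qquad B_k+\frac1{3q}\sum_{|j-k|\le1}s_jA_j=1,\\ s_k\big[A_kB_k-\tau^2(1-e_k)\big]=g(\sigma_k).\end{gathered}\tag{7}$$

Here $e_k=\frac19(s_{k-2}s_{k-1}+s_{k-1}s_{k+1}+s_{k+1}s_{k+2})$, so that $s_ke_k=\frac19\sum_{|j-k|\le1}s_{j-1}s_js_{j+1}$.

To allow $\sigma_k$ to approach $-1$, put $\mu_k=1+\sigma_k$, $a_k=\mu_kA_k$ and $b_k=\mu_kB_k$. The system becomes

$$\begin{aligned}a_k+\frac q3\sum_{|j-k|\le1}\frac{\mu_k}{\mu_j}s_jb_j-\mu_k&=0,\\ b_k+\frac1{3q}\sum_{|j-k|\le1}\frac{\mu_k}{\mu_j}s_ja_j-\mu_k&=0,\\ s_k\big[a_kb_k-\tau^2\mu_k^2(1-e_k)\big]-\mu_k^2g(\sigma_k)&=0.\end{aligned}\tag{8}$$

**Constant data.** Put $a=\frac{1-qu}{1-u}$ and $b=\frac{1-u/q}{1-u}$. Direct calculation gives

$$a+qub=b+\frac{ua}q=1+u,\qquad ab=\alpha-\beta\chi(u)^2,\qquad \frac{a^2}q+qb^2=2ab+4\beta\chi(u)^2.\tag{9}$$

So if $\sigma_k\equiv u$, then $(a_k,b_k,s_k)\equiv v(u):=(a,b,u)$ solves (8).

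The linearization of (8) at this solution acts on perturbations proportional to $\zeta^k$ by the matrix

$$J(u,\zeta)=\sum_{|j|\le2}J_j(u)\zeta^j=\begin{pmatrix}1&qcu&qcb\\ cu/q&1&ca/q\\ ub&ua&ab-\tau^2(1+u)^2(1-c^2u^2)\end{pmatrix},$$

where $c=(\zeta+1+\zeta^{-1})/3$. Using (9), and with $X,Y$ as in Lemma 2,

$$\begin{aligned}\det J&=(1+c^2u^2)ab-cu\,(a^2/q+qb^2)-\tau^2(1+u)^2(1-c^2u^2)^2\\&=(1-cu)^2\big[\alpha-\tau^2X^2-\beta Y^2\big].\end{aligned}$$

If $|\zeta|=1$, then $c\in[-\frac13,1]$. Lemma 2 therefore shows that

$$J(u,\zeta)\text{ is invertible for }u\in U\cup\{-1\}\text{ and }|\zeta|=1.\tag{10}$$

**Slowly varying data.** In general, write $(a_k,b_k,s_k)=v(\sigma_k)+w_k$ with $w\in\ell^\infty(\mathbb Z;\mathbb C^3)$. Let $\Phi(w)_k$ be the vector of left sides of (8).

**Proposition 3.** *Let $K\subset U\cup\{-1\}$ be compact. There are $\delta_0,\rho,\kappa,C>0$, depending only on $K$, with the following property. Suppose that all $\sigma_k$ lie in $K\setminus\{-1\}$ and that*

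$$\delta:=\sup_k|\mu_{k+1}/\mu_k-1|\le\delta_0.$$

**(a)** *The equation $\Phi(w)=0$ has a unique solution with $\|w\|_\infty\le\rho$, and this solution satisfies $\|w\|_\infty\le C\delta$. If the $\sigma_k$ depend holomorphically on a parameter, so does $w$.*

**(b)** *If $\|\hat w\|_\infty\le\rho$ and $\Phi(\hat w)_k=0$ for all $k\le m$, then $|\hat w_k-w_k|\le Ce^{-\kappa(m-k)}$ for all $k\le m$.*

*Proof.* The rational functions $v(u)$, $(1+u)^2g(u)$ and $J_j(u)$ have no finite pole except possibly $u=1$. So they are bounded and Lipschitz on $K$. Also $|\sigma_{k+1}-\sigma_k|\le2\delta$. Thus, on the unit ball of $\ell^\infty$, the polynomial map $\Phi$ and its first two derivatives are bounded, and

$$\|\Phi(0)\|_\infty=O(\delta),\qquad \Phi'(w)_{kl}=J_{l-k}(\sigma_k)+O(\delta+\|w\|_\infty).\tag{11}$$

The blocks $\Phi'(w)_{kl}$ vanish for $|k-l|>2$.

We invert such matrices by freezing coefficients. By (10) and compactness, there is $\kappa>0$ such that $J^{-1}$ is bounded for $u\in K$ and $e^{-2\kappa}\le|\zeta|\le e^{2\kappa}$. Hence

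$$J(u,\zeta)^{-1}=\sum_{j\in\mathbb Z}E_j(u)\zeta^j,\qquad|E_j(u)|\le Ce^{-2\kappa|j|}.$$

Let $T$ be any block matrix, vanishing for $|k-l|>2$, with $T_{kl}=J_{l-k}(\sigma_k)+O(\delta+\rho)$. Put $E^{\rm left}_{kl}=E_{l-k}(\sigma_k)$ and $E^{\rm right}_{kl}=E_{l-k}(\sigma_l)$. Since $|\sigma_k-\sigma_l|\le2\delta|k-l|$, the $(k,l)$ blocks of $E^{\rm left}T-I$ and $TE^{\rm right}-I$ are

$$O\big((\delta+\rho)(1+|k-l|)\,e^{-2\kappa|k-l|}\big).$$

Both errors are therefore $O(\delta+\rho)$ in the Banach algebra norm

$$\|T\|_\kappa=\sup_k\sum_le^{\kappa|k-l|}|T_{kl}|.$$

For small $\delta_0$ and $\rho$, the Neumann series shows that $T$ is invertible, with

$$\|T^{-1}\|_\kappa\le C.\tag{12}$$

(a) By (11) and (12), the map $w\mapsto w-\Phi'(0)^{-1}\Phi(w)$ has derivative $O(\rho)$ on the ball $\|w\|_\infty\le\rho$, and it moves $0$ by $O(\delta)$. Choose $\rho$ small, and then $\delta_0$. The map is then a contraction of the ball, and its fixed point has norm $O(\delta)$.

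A bounded, coordinatewise holomorphic map into $\ell^\infty$ is holomorphic. So the iterates starting from $0$ are holomorphic in the parameter, and so is their uniform limit.

(b) We have $\Phi(\hat w)=T(\hat w-w)$ with $T=\int_0^1\Phi'(w+r(\hat w-w))\,dr$. The sequence $\Phi(\hat w)$ is bounded and vanishes at indices $l\le m$. By (12),

$$|\hat w_k-w_k|\le C\sum_{l>m}|(T^{-1})_{kl}|\le Ce^{-\kappa(m-k)}.\qquad∎$$

## 4. The theorem off the negative axis

Fix $\theta\in(\pi/2,\pi)$. For a small $\varepsilon=\varepsilon(\theta)>0$, let

$$\Sigma=\{0<|t|<\varepsilon N,\ |\arg t|<\theta\},\qquad \sigma_k=\sigma(tk_+/N),\qquad k_+=\max(k,0).$$

By (6), $\delta=O(|t|/N)$. Proposition 3 gives a solution of (7), holomorphic in $t\in\Sigma$, with

$$\|w\|_\infty=O(|t|/N).\tag{13}$$

The right side of the last equation in (7) is $-3tk_+/N$, so $s_k\ne0$ for $k\ge1$. For $k\le0$ the bracket in that equation is $1-\tau^2+O(\varepsilon)\neq0$, so $s_k=0$.

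Put $\phi_k=-s_k/(3t)$. For $k\ge1$, the equations (7) read

$$\begin{gathered}A_k=1+tq\sum_{|j-k|\le1}\phi_jB_j,\qquad B_k=1+\frac tq\sum_{|j-k|\le1}\phi_jA_j,\\ \phi_k(A_kB_k-\tau^2)+\tau^2t^2\sum_{|j-k|\le1}\phi_{j-1}\phi_j\phi_{j+1}=\frac kN.\end{gathered}\tag{14}$$

### A linear functional built from the solution

Define matrices $L,\tilde L$, indexed by the nonnegative integers, whose only nonzero entries are

$$\begin{aligned}L_{k,k+1}&=1,&L_{k,k-1}&=\phi_kB_k,&L_{k,k-3}&=\tau^2tq^{-1}\phi_k\phi_{k-1}\phi_{k-2},\\ \tilde L_{k,k+1}&=1,&\tilde L_{k,k-1}&=\phi_kA_k,&\tilde L_{k,k-3}&=\tau^2tq\,\phi_k\phi_{k-1}\phi_{k-2}.\end{aligned}\tag{15}$$

The recurrences $xp=Lp$ and $y\tilde p=\tilde L\tilde p$, with $p_0=\tilde p_0=1$, define monic polynomials $p_k(x)$ and $\tilde p_k(y)$ of degree $k$. Define a linear functional on $\mathbb C[x,y]$ by

$$\mathcal L(p_j\tilde p_k)=h_k\delta_{jk},\qquad h_k=\prod_{j=1}^k\tau\phi_j.$$

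Let $h=\operatorname{diag}(h_k)$ and $T^\dagger=hT^{\mathsf T}h^{-1}$. This operation is an involution that reverses products. The matrix $M=\tilde L^\dagger$ has entries

$$M_{k,k-1}=\tau\phi_k,\qquad M_{k-1,k}=A_k/\tau,\qquad M_{k-3,k}=tq/\tau.\tag{16}$$

The recurrences give

$$\mathcal L(x^iy^j\,p_k\tilde p_l)=\big(L^ih(\tilde L^{\mathsf T})^j\big)_{kl}=(L^iM^j)_{kl}\,h_l.\tag{17}$$

**Lemma 4.** *For every polynomial $f$,*

$$\mathcal L(\partial_xf)=N\mathcal L(f\,\partial_xS),\qquad\mathcal L(\partial_yf)=N\mathcal L(f\,\partial_yS).\tag{18}$$

*Proof.* Let $D=L+tqL^3-\tau M$. By (17), this matrix represents $\partial_xS=x+tqx^3-\tau y$. Its entry $D_{kl}$ vanishes unless $l-k$ is odd and at most $3$.

Write $R_k=\sum_{|j-k|\le1}\phi_jB_j$. Listing the three-step paths gives

$$(L^3)_{k-3,k}=1,\qquad(L^3)_{k-1,k}=R_k,\qquad(L^3)_{k,k-1}=\phi_kB_kR_k+\frac{\tau^2t}q\sum_{|j-k|\le1}\phi_{j-1}\phi_j\phi_{j+1}.$$

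By (14) and (16), $D$ is strictly lower triangular and $D_{k,k-1}=k/N$. Hence $[L,D]=-\tau[L,\tilde L^\dagger]$ is lower triangular, with diagonal entries $1/N$.

The construction is symmetric under $(x,L,A,q)\leftrightarrow(y,\tilde L,B,q^{-1})$, so $[\tilde L,L^\dagger]$ is also lower triangular. Then $[L,\tilde L^\dagger]=[\tilde L,L^\dagger]^\dagger$ is upper triangular. Therefore $[L,D]=I/N$.

Since $(L-x)p=0$, we get

$$(L-x)NDp=p=(L-x)p'.$$

So the vector $NDp-p'$ satisfies the recurrence defining $p$, and its initial entry is $0$. Hence $p'=NDp$. By (17), this is the first identity in (18) for $f=p_k\tilde p_l$, and these products span $\mathbb C[x,y]$. The second identity follows by symmetry. ∎

### Identification with the integral

**Proposition 5.** *For $t\in\Sigma$ and every polynomial $f$, we have $\langle f\rangle=\langle1\rangle\,\mathcal L(f)$.*

*Proof.* Fix $N$. Constants in this proof may depend on it. Put

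$$\Delta(f)=\langle f\rangle-\langle1\rangle\mathcal L(f).$$

This is holomorphic in $t$, so it suffices to work in the half-disc $\Sigma\cap\{\operatorname{Re}t>0\}$. There $\langle f\rangle$ is given by the original integral over $\mathbb R^2$. By parity, $\Delta$ vanishes on monomials of odd degree. Let

$$\Delta_m=\max_{i+j=2m}|\Delta(x^iy^j)|,\qquad\text{so that }\Delta_0=0.$$

*A growth bound.* We claim that, for some $\Lambda$ independent of $t$,

$$\Delta_m\le\Lambda^m\,m!.\tag{19}$$

The moments $\langle x^iy^j\rangle$ satisfy such a bound for $m\geq1$, and $\langle1\rangle$ is bounded, because $|e^{-NS}|\le e^{-N(1-\tau)(x^2+y^2)/2}$.

For $\mathcal L$, the estimates (6) and (13) give

$$|\phi_k|\le C\min(k,|t|^{-1}),\qquad|A_k|+|B_k|\le C(1+k|t|)^{1/2}.$$

So $\phi_k$, $\phi_kA_k$ and $\phi_kB_k$ are $O(k)$, and $t\phi_k\phi_{k-1}\phi_{k-2}=O(k^2)$. For indices at most $2m$, this means

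$$|L_{kl}|,\ |\tilde L_{kl}|\le Cm^{(1+k-l)/2},\qquad|h_k|\le(Cm)^k.$$

Expand $\mathcal L(x^iy^j)=\sum_k(L^i)_{0k}h_k(\tilde L^j)_{0k}$ into at most $9^m$ pairs of paths. The exponents of $m$ telescope, so each pair contributes at most $C^mm^m$. Since $m^m\le e^mm!$, this proves (19).

*A recursion.* Integration by parts and Lemma 4 show that $\Delta$ satisfies (18). Combining the two equations gives

$$(1-\tau^2)\Delta(xf)=\frac1N\Delta(\partial_xf+\tau\partial_yf)-t\,\Delta\big((qx^3+\tau q^{-1}y^3)f\big),$$

and similarly for $\Delta(yf)$. Hence

$$\Delta_m\le C_0\big(m\Delta_{m-1}+|t|\Delta_{m+1}\big).$$

Enlarge $\Lambda$ so that $\Lambda\ge4C_0$. Put $d_m=\Delta_m/(\Lambda^mm!)\le1$ and $m_0=\lfloor1/(4C_0\Lambda|t|)\rfloor$. Then

$$d_0=0,\qquad d_m\le\tfrac14(d_{m-1}+d_{m+1})\quad(1\le m<m_0).$$

By induction, $d_m\le\frac12d_{m+1}$ for $m<m_0$, so $d_m\le2^{m-m_0}$. Thus there is $\gamma>0$ such that, for each $f$,

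$$|\Delta(f)|\le C_f\,e^{-\gamma/|t|}\quad\text{throughout the half-disc.}$$

*Conclusion.* Let $r=\varepsilon N/2$. The circles $|t-r|=r'$ with $r'<r$ lie in the half-disc. The mean of $1/|t|$ over them tends to $\infty$ as $r'\uparrow r$. So the mean of $\log|\Delta(f)|$ tends to $-\infty$. By Jensen's formula, these means are finite and nondecreasing in $r'$ unless $\Delta(f)\equiv0$. Therefore $\Delta(f)\equiv0$. ∎

### Proof of the theorem for $|\arg t|<\pi$

Since $p_k$ and $\tilde p_k$ are monic, Proposition 5 gives

$$\det\Gamma_n(t,N)=\langle1\rangle^n\prod_{k=0}^{n-1}h_k=\langle1\rangle^n\prod_{k=1}^{n-1}(\tau\phi_k)^{n-k}\qquad(t\in\Sigma).\tag{20}$$

Formula (2) amounts to integrating over $x,y\in e^{-i(\arg t)/4}\mathbb R$. On these lines the quartic part of $S$ is nonnegative, and the quadratic part has argument at most $\theta/2<\pi/2$ in absolute value. The inequality $|e^{-z}-1|\le z$ for $z\ge0$ then gives

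$$\langle1\rangle=\frac{2\pi}{N\sqrt{1-\tau^2}}\big(1+O(|t|/N)\big).\tag{21}$$

In particular, for small $\varepsilon$, all the determinants (20) are nonzero on $\Sigma$.

As long as $tk/N$ stays bounded, (7) and (13) give

$$\frac k{N\phi_k}=A_kB_k-\tau^2(1-e_k)=\frac{g(\sigma_k)}{\sigma_k}+O(|t|/N).$$

The main term is $(1-\tau^2)e^{-\ell(tk/N)}$. So for bounded $t$, large $N$ and $1\le k\le N$,

$$\phi_k=\frac k{N(1-\tau^2)}\exp\big(\ell(tk/N)+O(|t|/N)\big).\tag{22}$$

Set $N=n$ and divide (20) by its limit as $t\downarrow0$. By (1), (21), (22) and (3),

$$\frac1{n^2}\log\frac{Z_n(t)}{Z_n(0)}=\frac1n\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\ell\Big(\frac{tk}n\Big)+O\Big(\frac1n\Big)=F(t)+O\Big(\frac1n\Big),\tag{23}$$

uniformly for bounded $t$ with $|\arg t|<\theta$. The logarithm obtained from (21) and (22) is continuous in $t$ and tends to $0$ as $t\downarrow0$, so it is the prescribed branch. Since $\theta<\pi$ was arbitrary, the theorem holds off the negative axis.

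## 5. Crossing the negative axis

For $t<0$, the points $tk/N$ eventually pass $t_{\rm cr}$, so the construction of §4 fails for large $k$. However, $Z_n$ involves only indices $k<n$, and distant indices have exponentially small influence by Proposition 3(b). We use this to continue across the axis.

**Proposition 6.** *Let $t_*\in(t_{\rm cr},0)$, with $\arg t_*=\pi$. There is a fixed disc around $t_*$ on which $\det\Gamma_k(t,N)\ne0$ for all large $N$ and all $k\le N$.*

*Proof.* Let $n=\lfloor N\rfloor$ and $\Gamma=\Gamma_n(t,N)$. Primes now denote $d/dt$. We use the maximum row sum norm, which does not increase when entries are deleted.

Choose $\nu>1$ and a closed disc $\mathcal B$ centred at $t_*$ on which $0<\nu|t|<|t_{\rm cr}|$. Formula (2) and the bound $|x^jy^k|\le e^{N(|x|+|y|)}$ give

$$\|\Gamma\|\le e^{CN}\quad\text{on }\mathcal B.\tag{24}$$

*Step 1: differential equations for the triangular factors.* Let $t$ range over a compact subset of $\mathcal B\cap\mathbb H$. For large $N$, the results of §4 apply.

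Let the rows of $P$ hold the coefficients of the $p_k$, and let the columns of $Q$ hold those of $\tilde p_k/(\langle1\rangle h_k)$, for $k<n$. Then $P$ is unit lower triangular, $Q$ is upper triangular, and $P\Gamma Q=I$. These properties determine $P$ and $Q$, so they do not depend on the choice of $\theta$. By (17),

$$W:=P\Gamma'Q=-\frac N4\big((qL^4+q^{-1}M^4)_{jk}\big)_{0\le j,k<n}.\tag{25}$$

Write $W=W_-+W_+$, where $W_-$ is the strictly lower triangular part. Differentiating $P\Gamma Q=I$ gives $P'P^{-1}+W+Q^{-1}Q'=0$. Hence

$$P'=-W_-P,\qquad Q'=-QW_+.\tag{26}$$

*Step 2: an approximation to $W$ that extends across the axis.* Put $m=\lfloor\nu N\rfloor$ and

$$\sigma_k^*=\sigma\big(t\min(k_+,m)/N\big),\qquad t\in\mathcal B.$$

These points lie in a fixed compact subset of $U$, and $\delta=O(1/N)$. Proposition 3(a) gives a solution $w^*$ that is holomorphic in the whole interior of $\mathcal B$. Define $W^*$ from it by (15), (16) and (25). Then

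$$\|W^*\|\le C_1N\quad\text{on }\mathcal B.$$

On a compact subset of $\mathcal B\cap\mathbb H$, the solution $w$ of §4 has norm $O(1/N)$. It satisfies the starred equations for $k\le m-2$, because $\sigma_k=\sigma_k^*$ for $k\le m$. Apply Proposition 3(b) to the starred system with $\hat w=w$. For large $N$ it gives $|w_k-w_k^*|\le Ce^{-\kappa(m-k)}$, where $C$ and $\kappa$ depend only on $\mathcal B$ and $\nu$.

The matrix (25) involves only indices up to $n+12$. So, with $\gamma=\kappa(\nu-1)/2$,

$$\|W-W^*\|\le e^{-\gamma N}\tag{27}$$

on each compact subset of $\mathcal B\cap\mathbb H$, for large $N$. The threshold for $N$ depends on the subset, but **the rate $\gamma$ does not**.

*Step 3: approximate triangular factors.* Fix $r\in(0,1)$ such that $3C_1r\le\gamma/2$ and $3r$ is less than the radius of $\mathcal B$. Let $t_0=t_*+ir$. On the disc $|t-t_0|\le2r$, solve the linear equations

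$$P_*'=-W_-^*P_*,\qquad Q_*'=-Q_*W_+^*,\qquad P_*(t_0)=P(t_0),\qquad Q_*(t_0)=Q(t_0).$$

The solutions are holomorphic, with $P_*$ lower and $Q_*$ upper triangular. Put $G=P_*\Gamma Q_*$. We prove a crude bound for $G-I$ on the whole disc, and a small bound above the axis.

At $t_0$, the entries (15) with $k\le n$ are bounded. So the coefficients of $p_k$ and $\tilde p_k$ are at most $e^{CN}$. By (22),

$$|h_k|\ge C^{-k}k!/N^k\ge e^{-C'N}.$$

Together with (21), this gives $\|P(t_0)\|,\|Q(t_0)\|\le e^{CN}$. Gronwall's inequality and (24) now give

$$\|G-I\|\le e^{C_2N}\qquad(|t-t_0|\le2r).\tag{28}$$

Next fix $r'<r$. The disc $|t-t_0|\le r'$ is a compact subset of $\mathcal B\cap\mathbb H$. On it, $E=P_*P^{-1}-I$ satisfies

$$E'=EW_--W_-^*E+(W-W^*)_-,\qquad E(t_0)=0,$$

by (26). Gronwall's inequality along radii and (27) give

$$\|E\|\le re^{-\gamma N}e^{3C_1rN}\le e^{-\gamma N/2}.$$

The same argument applies to $Q^{-1}Q_*-I$. Since $G=(P_*P^{-1})(Q^{-1}Q_*)$, we obtain, for large $N$,

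$$\|G-I\|\le3e^{-\gamma N/2}\qquad(|t-t_0|\le r').\tag{29}$$

*Step 4: three circles.* Let $r<r''<2r$. Hadamard's three circles theorem, applied to each entry with (28) and (29), gives

$$\max_{|t-t_0|\le r''}\|G-I\|\le3n\exp\Big(N\Big[\vartheta C_2-(1-\vartheta)\frac\gamma2\Big]\Big),\qquad\vartheta=\frac{\log(r''/r')}{\log(2r/r')}.$$

The constants $C_2$ and $\gamma$ do not depend on $r'$ or $r''$. Choose both radii so close to $r$ that the bracket is negative. Then, for large $N$, we have $\|G-I\|<1$ on the disc $|t-t_0|<r''$. This disc contains $t_*$.

So every leading $k\times k$ block of $G$ is invertible there. By triangularity, this block is the product of the leading blocks of $P_*$, $\Gamma$ and $Q_*$. Hence $\Gamma_k$ is invertible. ∎

### End of the proof of the theorem

Let $t_*\in(t_{\rm cr},0)$ with $\arg t_*=\pi$. By Proposition 6, for large $n$ the functions

$$F_n(t)=\frac1{n^2}\log\frac{Z_n(t)}{Z_n(0)}$$

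continue holomorphically from $\mathbb H$ to a fixed disc around $t_*$.

Their real parts are uniformly bounded above on this disc. Indeed, $|\det\Gamma_n(t,n)|\le e^{Cn^2}$ by (24), and letting $t\downarrow0$ in (20)–(22) gives $\det\Gamma_n(0,n)\ge e^{-Cn^2}$.

By (23), $F_n\to F$ on the upper half of the disc. The Borel–Carathéodory inequality then shows that the $F_n$ are locally bounded on the disc. By (3), $F$ is holomorphic on $\Omega$. Vitali's theorem therefore gives $F_n\to F$ locally uniformly on the whole disc, and in particular at $t_*$.

The case $\arg t_*=-\pi$ follows by complex conjugation. ∎

**Remark (the branch of the logarithm).** By §4 and Proposition 6, there is $N_0$ such that $\det\Gamma_n(t,N)\ne0$ on the upper semicircle $|t|=|t_*|$ whenever $N\ge\max(n,N_0)$. By scaling, $\det\Gamma_n(t,N)$ is a positive multiple of $\det\Gamma_n(tn/N,n)$. Letting $N$ range over $[n,\infty)$ shows that, for $n\ge N_0$, the function $Z_n$ has no zeros with $0<|t|\le|t_*|$ and $0\le\arg t\le\pi$. So every path in this half-disc from the positive axis to $t_*$ gives the same logarithm.
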